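\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}{Remarks}[section]
\newtheorem*{notation}{Main notation}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Shadowing measures and Arnold diffusion]{Shadowing measures of Tonelli Lagrangians, and the entropy and speed of Arnold diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
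For a family of a-priori unstable Lagrangians with two and a half degrees of freedom, Slijep\v{c}evi\'{c} constructed ergodic measures of positive entropy whose supports contain a prescribed closed set of invariant tori and miss the other tori. We prove this for any number of rotators, on entire regions of instability, and without his restrictions on the parameters and on the size of the set of minima of the barrier function. We also extend the construction to forcing classes of general time-periodic Tonelli Lagrangians. For perturbations of size $\mu$ whose Melnikov primitive has a possibly degenerate local minimum, we obtain the optimal diffusion time $|\log\mu|/\mu$ and entropy at least of order $\log|\log\mu|/|\log\mu|$. The latter order is optimal at fixed resolution, and exceeds the order $1/|\log\mu|$ announced earlier as optimal. For trigonometric perturbations of Arnold's type, our hypothesis holds at all but finitely many frequencies unless the system has a symmetry that prevents the drift.
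\end{abstract}

\maketitle

\section{Introduction}

Consider a time-periodic Tonelli Lagrangian on a closed manifold. Since Arnold's example \cite{Arn}, such systems have been known to possess orbits which drift along chains of invariant tori. Variational constructions of these orbits were developed in \cite{Bes,Ber96,CY,Ber08,BKZ,KZ}, and the time needed for the drift was studied in \cite{BB,BBB,Tre}, among other works. A single orbit may be negligible for every invariant measure. It is therefore a separate question whether the drift can be the typical behaviour for an ergodic measure, and how much entropy such a measure can have.

Slijep\v{c}evi\'{c} \cite{Sl} constructed such ``shadowing'' measures for a pendulum coupled to one rotator. He assumed a topological non-degeneracy of the minima of the Peierls barrier in place of transversality, and used the formally gradient flow of the action. He also expressed the belief that the construction extends to general Tonelli Lagrangians with no topological barrier to diffusion. Ergodic measures with large support have also been found by geometric methods, by Nassiri and Pujals \cite{NP} and by Paradela \cite{Par}. These works concern suitably chosen or generic perturbations of product systems with a transversal homoclinic point, and \cite{Par} describes the measure much more precisely than we do.

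We strengthen the theorems of \cite{Sl} and extend the construction to general Tonelli Lagrangians. As in \cite{Sl}, the measure is obtained by lifting a symbolic measure. Our first observation is that finite orbit segments suffice for this, even if their durations are known only approximately. This allows us to use Bernard's forcing relation \cite{Ber08} in the general case, and finite-dimensional minimization in the a-priori unstable case.

The quantitative results come from a modification of Bessi's method \cite{Bes}. In that method every jump of the pendulum is held in place by a barrier of height about $\mu$, which requires a time of order $1/\mu$ between jumps. We group the jumps into long \emph{trains}. Within a train the rotators move almost linearly, so the barriers of all the jumps act together. The pigeonhole principle supplies the times of the jumps for every frequency, resonant or not. Only values of the action are compared, so degenerate minima cause no difficulty.

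\subsection{Statements of the main results}
The a-priori unstable Lagrangians we consider are
\begin{equation}\label{e:L}
L=\tfrac12u_t^2+\tfrac12|v_t|^2+V(u,v,t),\qquad V=\ve(1-\cos u)(1-\mu f(u,v,t)),
\end{equation}
where $q=(u,v)\in\T\times\T^n$, $n\ge1$ and $\T=\R/2\pi\Z$. The standing assumption is:
\begin{itemize}
\item[(A)] $f\in C^2(\T^{n+2})$, $|f|\le1$, $\ve>0$ and $0<\mu\le\bar\mu<1$.
\end{itemize}
Let $\sigma$ be the time-$2\pi$ map of the Euler--Lagrange flow. It preserves each torus $\T_\omega=\{u=u_t=0,\ v_t=\omega\}$, $\omega\in\R^n$. We state the results for $\sigma$; they pass to the flow by suspension.

The \emph{$\omega$-action} of a curve in $\R^{1+n}$ is the integral of
\[
L_\omega=\tfrac12u_t^2+\tfrac12|v_t-\omega|^2+V.
\]
Let $a_\omega$ be its infimum over curves with $u(-\infty)=0$ and $u(\infty)=2\pi$. For $y\in\R^{1+n}$, let $B^-_\omega(y)$ be its infimum over curves on $(-\infty,0]$ with $u(-\infty)=0$ and $q(0)=y$. Let $B^+_\omega(y)$ be its infimum over curves on $[0,\infty)$ with $q(0)=y$ and $u(\infty)=2\pi$. The Peierls barrier is $B_\omega=B_\omega^-+B_\omega^+\ge a_\omega$. We call $y$ \emph{$\kappa$-low} for $\omega$ if both $B^\pm_\omega(y)\le a_\omega-\kappa$. Every global minimum of $B_\omega$ with $0<u<2\pi$ is $\kappa$-low for some $\kappa>0$.

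A \emph{well} of a continuous function is a bounded open set $U$ such that the minimum over $\partial U$ exceeds the minimum over $\bar U$. The difference is the \emph{depth} of the well. Our non-degeneracy condition on $\omega$ is:
\begin{itemize}
\item[(S1)] For some $\kappa>0$, $B_\omega$ has a well whose closure consists of $\kappa$-low points.
\end{itemize}
Such a well is of \emph{type} $(\kappa,R,\Delta)$, where $0<\kappa,\Delta\le1\le R$, if its diameter is at most $R$ and its depth is at least $\Delta$. The set of $\omega$ satisfying (S1) is open, and its components are the \emph{regions of instability}. By Lemma \ref{l:compare}, every frequency that is non-degenerate in the sense of \cite{Sl} satisfies (S1).

\begin{thm}\label{t:1}
Let $\Omega$ be a region of instability, and $\cO$ a relatively closed subset of $\Omega$. There is an ergodic $\sigma$-invariant probability measure $\nu$ of positive entropy such that
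\[
\T_\omega\subset\supp\nu\quad\text{for }\omega\in\cO,\qquad
\T_\omega\cap\supp\nu=\emptyset\quad\text{for }\omega\notin\cO\cup\partial\Omega.
\]
If $\cO$ is compact, the second relation holds for all $\omega\notin\cO$. If some frequency in $\Omega$ has a well of type $(\kappa,R,\Delta)$, we can achieve $h_\nu(\sigma)\ge c\Delta$, where $c>0$ depends only on $\kappa,R,n,\ve,f,\bar\mu$.
\end{thm}

For small $\mu$ we use the separatrix $u^\ve(t)=4\arctan e^{\sqrt\ve t}$ and the Melnikov primitive
\[
M_\omega(t_0,v_0)=-\ve\int_\R(1-\cos u^\ve(s))\,f(u^\ve(s),v_0+\omega s,t_0+s)\,ds.
\]
The condition on $\omega$ becomes:
\begin{itemize}
\item[(S2)] The function $M_\omega:\R^{1+n}\to\R$ has a well.
\end{itemize}
For a compact invariant set $Y$, let $h(Y,r)$ be the exponential growth rate of the maximal number of $r$-separated orbit segments in $Y$. Thus $h(Y,r)$ tends to the topological entropy of $Y$ as $r\to0$. Put
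\[
H(\mu)=\frac{\log|\log\mu|}{|\log\mu|}.
\]

\begin{thm}\label{t:2}
Let $\Sigma\subset\R^n$ be a compact connected set on which (S2) holds. For all sufficiently small $\mu$, it lies in a region of instability and the following hold, with positive constants $c,C$ independent of $\mu$.
\begin{itemize}
\item[(i)] For every closed $\cO\subset\Sigma$, the measure in Theorem \ref{t:1} can be chosen with $h_\nu(\sigma)\ge cH(\mu)$.
\item[(ii)] For all $\omega^\pm\in\Sigma$ there are a solution and a time $0<T\le C|\log\mu|/\mu$ with $|v_t(0)-\omega^-|+|v_t(T)-\omega^+|\le C\mu$.
\item[(iii)] For fixed large $P$ and fixed small $r>0$, the supremum of $h(Y,r)$ over compact invariant sets $Y\subset\{|q_t|\le P\}$ lies between $cH(\mu)$ and $CH(\mu)$. Here $C$ and the bound on $\mu$ depend on $P,r$.
\end{itemize}
\end{thm}

In the natural class containing Arnold's example, non-degeneracy need not be assumed.

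\begin{thm}\label{t:3}
Let $n=1$, and let $f=f(v,t)$ be a real trigonometric polynomial. If $f$ is a function of a single combination $k_1t+k_2v$, then the support of every ergodic measure meets at most two tori $\T_\omega$. Otherwise (S2) holds for all $\omega$ outside a finite set, and Theorem \ref{t:2} applies to every compact interval avoiding this set.
\end{thm}

Now let $M$ be a closed connected manifold. Consider a $C^2$ time-periodic Hamiltonian on $T^*M$, superlinear and with positive definite Hessian on the fibres, whose flow is complete. Let $L$ be its Lagrangian and $\sigma$ its period map; we take the period to be $1$. We recall the following notions from \cite{Ber08}.

A \emph{pseudograph} of class $c\in H^1(M,\R)$ is the set of points $(x,\eta_x+dw_x)$, where $\eta$ is a closed form of class $c$, the function $w$ is semiconcave, and $x$ runs over its points of differentiability. Two classes \emph{force each other} if there is $N$ with the following property: for every pseudograph $\mathcal G$ of either class there is a pseudograph $\mathcal G'$ of the other class with $\overline{\mathcal G'}\subset\bigcup_{i=1}^N\sigma^i\mathcal G$. The least such $N$ is denoted by $N(c,c')$. This is an equivalence relation, and its classes are the \emph{forcing classes}. We write $\mathcal M(c)\subset T^*M$ for the Mather set of $c$.

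\begin{thm}\label{t:4}
Let $\mathcal C$ be a forcing class which contains two classes with disjoint Mather sets.
\begin{itemize}
\item[(i)] There is an ergodic measure of positive entropy whose support carries a $c$-minimizing measure for every $c\in\mathcal C$.
\item[(ii)] Assume also that no Mather set meets all the sets $\mathcal M(c)$, $c\in\mathcal C$. Let $\cO\subset\mathcal C$ be a compact set such that $N$ is bounded on $\cO\times\cO$, for example a finite set. Then there is an ergodic measure of positive entropy whose support carries a $c$-minimizing measure for every $c\in\cO$, and misses every Mather set that is disjoint from $\bigcup_{c\in\cO}\mathcal M(c)$.
\end{itemize}
\end{thm}

{\small
\begin{remarks}
(1) Theorem \ref{t:1} contains \cite[Theorem 1.1]{Sl}. That theorem assumes $n=1$, $f\in C^{4+\gamma}$, $16\mu\le\ve\le1$ and compact $\cO$. It also requires every global minimum of the barrier to lie in a well of diameter at most $1/(144\sqrt\ve)$.

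\smallskip\noindent
(2) The entropy bound of \cite[Theorem 1.2]{Sl} is of order $\Delta_1/|\log\Delta_1|$, with a non-explicit $\Delta_1=O(\mu)$. The order $1/|\log\mu|$ is announced there for non-degenerate minima, and is described as optimal. Theorem \ref{t:2}(i) exceeds it by an unbounded factor, also for degenerate minima. Our upper bound holds at fixed resolution only. We do not prove it for the topological entropy itself.

\smallskip\noindent
(3) Berti, Biasco and Bolle \cite[Theorem 1.3]{BBB} obtained the time in Theorem \ref{t:2}(ii) for $f=f(v,t)$ when $M_\omega$ has a non-degenerate local minimum. For isochronous systems a topological condition was known to suffice \cite{BB}. For \eqref{e:L} under a topological condition, the time recorded in \cite{Sl}, following \cite{Bes,Ber96}, is $\mu^{-2}$. The order $|\log\mu|/\mu$ cannot be improved. Indeed, let $\ve=1$ and let $f$ be analytic in $u$ and a trigonometric polynomial in $(v,t)$. By \cite[Theorem 1.2]{BBB}, a solution with bounded initial velocity needs a time at least $c|\log\mu|/\mu$ to change $v_t$ by a fixed amount.

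\smallskip\noindent
(4) Orbits visiting neighbourhoods of the Mather sets of a forcing class were constructed in \cite{Ber08}. Theorem \ref{t:4} turns them into measures, and gives the extension anticipated in \cite{Sl}, with forcing as the meaning of ``no barrier''. The hypothesis on disjoint Mather sets cannot simply be dropped, as the pendulum has a non-trivial forcing class and zero entropy.

\smallskip\noindent
(5) Kaloshin and Zhang \cite{KZ} prove diffusion in generic convex systems $H_0(p)+\epsilon H_1$ with $2\frac12$ degrees of freedom by exhibiting a forcing class along the diffusion path. In these systems $\mathcal M(c)$ lies within $O(\sqrt\epsilon)$ of $\{p=c\}$, so both hypotheses on Mather sets in Theorem \ref{t:4} hold. Whenever their forcing class exists, the whole path is therefore shadowed by one ergodic measure of positive entropy.

\smallskip\noindent
(6) We do not claim that (S1) is necessary for diffusion, and we do not decide whether the finitely many exceptional frequencies in Theorem \ref{t:3} can be crossed.
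\end{remarks}
}

\subsection{The structure of the proof and notation}
Section \ref{s:measure} reduces the construction of a shadowing measure to the concatenation of finite orbit segments. Section \ref{s:forcing} provides such segments in a forcing class. Sections \ref{s:barrier} and \ref{s:trains} provide them for \eqref{e:L}; the core of the argument is Proposition \ref{p:shadow}. The main theorems are proved in Sections \ref{s:proof12} and \ref{s:proof34}.

\begin{notation}
We write $d(u)=\dist(u,2\pi\Z)$. In Part II the positive constants $C,\lambda,\delta$ depend only on $n,\ve,f,\bar\mu$ and on the parameters $\kappa,R$. They never depend on $\mu$, $\omega$ or $\Delta$. The values of $C$ and $\lambda$ may change from line to line. We write $x\asymp y$ if $x/y$ lies between two positive constants.
\end{notation}

\vspace{2ex}
\centerline{I: GENERAL CONSTRUCTION OF ORBITS AND INVARIANT MEASURES}

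\section{Construction of shadowing measures}\label{s:measure}

Let $\sigma$ be a homeomorphism of a manifold $X$. Let $\cW$ be a countable set of \emph{words}, each equipped with a compact set $Z_w\subset X\times\N$. We regard $(z,r)\in Z_w$ as the orbit segment $z,\dots,\sigma^rz$, and call it a \emph{piece} of $w$ of duration $r$. A \emph{realization} of a finite or doubly infinite sequence of words $(w_k)$ is a sequence of pieces $(z_k,r_k)\in Z_{w_k}$ with $z_{k+1}=\sigma^{r_k}z_k$. Let $\mathcal R$ be the union of the orbits of all doubly infinite realizations. We assume:
\begin{itemize}
\item[(M1)] Every finite sequence of words has a realization.
\item[(M2)] There are a finite set $\cW_0\subset\cW$, whose pieces have duration at most $\bar r$, and a finite Borel partition $\mathcal P$ of $X$, such that each $w\in\cW_0$ is determined within $\cW_0$ by the $\mathcal P$-itinerary of $z,\dots,\sigma^{r-1}z$, for any $(z,r)\in Z_w$.
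\end{itemize}

\begin{proposition}\label{p:measure}
There is an ergodic probability measure $\nu$ such that $\supp\nu\subset\bar{\mathcal R}$, the set $\supp\nu$ contains a realization of every finite sequence of words, and
\begin{equation}\label{e:entropy}
h_\nu(\sigma)\ge\frac{\log|\cW_0|-2\log(4e\bar r)}{4\bar r}.
\end{equation}
\end{proposition}

\begin{proof}
Choose weights $p_w>0$ of sum one, such that the words of $\cW_0$ have equal weights of total at least $1/2$, and $\sum_wp_w\max_{Z_w}r\le2\bar r$. Let $Y$ be the space of doubly infinite sequences $(w_k,z_k,r_k)$ in which $(z_k,r_k)$ realizes $(w_k)$, with the product topology and the shift map.

The projection $Y\to\cW^\Z$ is proper, and it is onto by (M1) and compactness. Hence it has a Borel section, and the probability measures on $Y$ projecting to the Bernoulli measure $p^\Z$ form a non-empty compact convex set. By the Markov--Kakutani theorem, one of them is shift-invariant. Since $p^\Z$ is ergodic, almost every ergodic component of this measure also projects to $p^\Z$. Fix such a component.

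Let $\Theta$ be the tower transformation over it with height $r_0$. It is ergodic, and the mean height $E$ is at most $2\bar r$. The map $\pi$ sending the $j$-th level to $\sigma^jz_0$ semiconjugates $\Theta$ to $\sigma$. Let $\nu$ be the image of the normalized measure of the tower. Both claims about $\supp\nu$ follow, since all cylinders of $\cW^\Z$ have positive measure.

Put $b_k=w_k$ if $w_k\in\cW_0$, and $b_k=*$ otherwise. This is an independent process of entropy at least $\frac12\log|\cW_0|$. Let $\mathcal Q$ divide the tower into three sets: the part of the base where $b_0=*$, the rest of the base, and the complement of the base. The base has measure $1/E$, so the entropy of the partition $\mathcal Q$ is at most $\log(2eE)/E$.

By (M2), the $\mathcal Q\vee\pi^{-1}\mathcal P$-itinerary of a point of the base determines $(b_k)$. Abramov's formula, applied in the factor generated by this partition, gives
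\[
h(\Theta,\mathcal Q\vee\pi^{-1}\mathcal P)\ge\frac{\log|\cW_0|}{2E}.
\]
Subtracting the entropy of $\mathcal Q$, we get $h_\nu(\sigma)\ge(\frac12\log|\cW_0|-\log(2eE))/E$. This implies \eqref{e:entropy}.
\end{proof}

\section{Minimizing orbits in a forcing class}\label{s:forcing}

Here we work in the setting of Theorem \ref{t:4}. Fix closed forms $\eta_c$ of class $c$ depending linearly on $c$. An orbit segment is \emph{$c$-minimizing} if it minimizes the action of $L-\eta_c$ among curves with the same end points and times. Let $\cK_b(c)$ be the set of points whose orbit is $c$-minimizing on $[-b,b]$, and let $\cK(c)=\bigcap_{b\in\N}\cK_b(c)$.

We use the following standard facts \cite{Mat,Ber08}. Being $c$-minimizing on a given interval is a closed condition on the class and the initial point. For bounded $c$, all $c$-minimizing segments of length at least $1$ stay in one compact set. The invariant probability measures on the compact invariant set $\cK(c)$ are exactly the $c$-minimizing measures, and $\mathcal M(c)$ is the union of their supports. In particular,
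\begin{equation}\label{e:meet}
\cK(c)\cap\cK(c')\neq\emptyset\quad\Longleftrightarrow\quad\mathcal M(c)\cap\mathcal M(c')\neq\emptyset.
\end{equation}

The next lemma is the mechanism by which orbits are constructed in \cite{Ber08}.

\begin{lemma}\label{l:concat}
Let $c_1,\dots,c_l$ lie in one forcing class, and let $n_1,\dots,n_l\in\N$. There is an orbit containing successive $c_i$-minimizing segments of lengths $n_i$, such that the time between the $i$-th segment and the next one lies in $\{1,\dots,N(c_i,c_{i+1})\}$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be a pseudograph of class $c_i$, given by $\eta_{c_i}$ and $w$. Put $w'(x)=\min_y\{w(y)+A(y,x)\}$, where $A$ is the least action of $L-\eta_{c_i}$ in time $n_i$. The function $w'$ is semiconcave and defines a pseudograph $\mathcal G'$ of class $c_i$. By the basic property of the Lax--Oleinik operator \cite{Ber08}, each point of $\mathcal G'$ is the end of a $c_i$-minimizing segment of length $n_i$ starting on $\mathcal G$.

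Start with any pseudograph of class $c_1$, and alternate this step with the definition of forcing. Then follow backwards any point of the last pseudograph.
\end{proof}

To keep unwanted Mather sets out of the support, we need a pattern that no minimizing orbit can contain.

\begin{lemma}\label{l:marker}
Suppose that no Mather set meets all $\mathcal M(c)$, $c\in\mathcal C$. There are $c'_1,\dots,c'_k\in\mathcal C$ and $b'\in\N$ such that no $\cK(c')$, $c'\in H^1(M,\R)$, meets all the sets $\cK_{b'}(c_i')$.
\end{lemma}

\begin{proof}
First, the classes $c'$ for which $\cK(c')$ meets a given compact set are bounded. Indeed, an orbit starting in that set has $(L-\eta_{c'})$-action at least $-C(1+|c'|)$ on $[0,1]$. Consider a competitor which winds $j$ times around a suitable member of a fixed finite family of loops. Its action is at most $C_j+C|c'|-j|c'|/C$. Fixing a large $j$, we get a bound on $|c'|$.

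Hence the sets $\{c':\cK(c')\cap\cK(c)\ne\emptyset\}$, $c\in\mathcal C$, are compact. By \eqref{e:meet} they have no common point. So finitely many of them, corresponding to $c'_1,\dots,c'_k$, have none. If the claim failed for every $b'$, the corresponding classes $c'$ would be bounded, and any of their limit points would be such a common point.
\end{proof}

\vspace{2ex}
\centerline{II: SHADOWING IN THE A-PRIORI UNSTABLE CASE}

\section{The barrier function}\label{s:barrier}

We return to \eqref{e:L}. By (A),
\begin{equation}\label{e:V}
C^{-1}d(u)^2\le V\le Cd(u)^2,\qquad|V_u|\le Cd(u),\qquad|V_v|\le C\mu\,d(u)^2.
\end{equation}
Testing with a separatrix gives $a_\omega\le8\sqrt{2\ve}$.

We often \emph{cap} a curve at an end point where $|u-2\pi j|=s\le 2\pi$. This means that we move $u$ linearly to $2\pi j$ in unit time and then keep it there, with $v_t=\omega$. The added $\omega$-action is at most $Cs^2$. Each statement about $B^+$ below has a mirror image for $B^-$. Both remain true, with the same constants, if the base time $0$ in the definition of $B^\pm$ is replaced by any other time.

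\begin{lemma}\label{l:half}
Let $\kappa>0$.
\begin{itemize}
\item[(i)] There is $\delta>0$ such that $u\ge\delta$ along every curve on a half-line $[t_0,\infty)$ with $u(\infty)=2\pi$ and $\omega$-action at most $a_\omega-\kappa/2$.
\item[(ii)] If $y$ is $\kappa$-low, its $u$-coordinate lies in $[\delta,2\pi-\delta]$. The infimum $B^+_\omega(y)$ is attained, and every minimizer satisfies
\[
|u-2\pi|+|u_t|\le Ce^{-\lambda t},\qquad|v_t-\omega|\le C\mu e^{-\lambda t}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise $u(t_1)\in[0,\delta)$ for some $t_1$. Discard the part before $t_1$ and cap the curve. We obtain a competitor for $a_\omega$ of action at most $a_\omega-\kappa/2+C\delta^2$, which is impossible for small $\delta$.

(ii) The first claim follows from (i) and its mirror image. We may stop $u$ when it first reaches $2\pi$, so only curves with $\delta\le u\le2\pi$ matter. Along them $V\asymp w^2$, where $w=u-2\pi$, and the direct method gives a minimizer.

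Let $E(s)$ be the action of a minimizer on $[s,\infty)$. Capping at time $s$ shows that $E(s)\le Cw(s)^2\le-CE'(s)$. Thus $E$ decays exponentially, and so does $w(s)^2\le\int_s^\infty(w_t^2+w^2)\le CE(s)$. The velocity bounds follow from \eqref{e:V}, by integrating $u_{tt}=V_u$ and $v_{tt}=V_v$ from infinity.
\end{proof}

\begin{lemma}\label{l:lip}
The functions $B^\pm_\omega$ are continuous, and $|a_\omega-a_{\omega'}|\le C\mu|\omega-\omega'|$. If $(u,v)$ is $\kappa$-low for $\omega$ and $s=|v-v'|+|\omega-\omega'|\le1/C$, then $(u,v')$ is $\kappa/2$-low for $\omega'$, and
\[
|B^\pm_{\omega'}(u,v')-B^\pm_\omega(u,v)|\le C\mu s.
\]
\end{lemma}

\begin{proof}
Continuity follows by moving the end point and interpolating linearly over unit time.

Add $v'-v+(\omega'-\omega)t$ to the second component of a minimizer from Lemma \ref{l:half}. The kinetic term is unchanged. By \eqref{e:V}, the potential term changes by at most $C\mu s\int_0^\infty(1+t)e^{-\lambda t}dt$. This gives $B^\pm_{\omega'}(u,v')\le B^\pm_\omega(u,v)+C\mu s$.

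A competitor for $a_\omega$ crosses $u=\pi$. Its action before and after the crossing is bounded below by a constant $\kappa_1>0$. If its total action is less than $a_\omega+\kappa_1/2$, the crossing point is $\kappa_1/2$-low, with the crossing time as base time. Replacing both halves by minimizers and arguing as above, we get $a_{\omega'}\le a_\omega+C\mu|\omega-\omega'|$. The reverse bound follows by symmetry.

Therefore $(u,v')$ is $\kappa/2$-low for $\omega'$ if $s$ is small. Exchanging the two points gives the remaining inequality.
\end{proof}

In particular, a well of type $(\kappa,R,\Delta)$ for $\omega$ is a well of type $(\kappa/2,R,\Delta/2)$ for all nearby frequencies. So (S1) is an open condition.

\begin{lemma}\label{l:link}
Let $T\in2\pi\N$ with $T\ge C$. Let $y=(u_0,v_0)$ and $y'=(u_1,v_1)$ be $\kappa$-low for $\hat\omega=(v_1-v_0)/T$. Let $A$ be the least value of $\int_0^TL\,dt$ over curves from $y$ to $y'+(2\pi,0)$. Then
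\begin{equation}\label{e:link}
0\le A-\frac{|v_1-v_0|^2}{2T}-B^+_{\hat\omega}(y)-B^-_{\hat\omega}(y')\le C\Big(\frac{\mu^2}{T}+e^{-\lambda T}\Big).
\end{equation}
With $s=\min\{t,T-t\}$, every minimizer satisfies
\[
|u-2\pi|+|u_t|\le Ce^{-\lambda s},\qquad|v_t-\hat\omega|\le C\mu(e^{-\lambda s}+1/T).
\]
\end{lemma}

\begin{proof}
For these curves, $\int L=\int L_{\hat\omega}+|v_1-v_0|^2/(2T)$. Cut a curve at a time when $u=2\pi$, and extend both parts at no cost. They become competitors for $B^+_{\hat\omega}(y)$ and, after a translation, for $B^-_{\hat\omega}(y')$. This proves the lower bound.

For the upper bound, follow the minimizer of $B^+_{\hat\omega}(y)$ on $[0,T/3]$, and the translated minimizer of $B^-_{\hat\omega}(y')$ on $[2T/3,T]$. On the middle third, cap $u$ at both ends and interpolate $v$ linearly. By Lemma \ref{l:half}, the slope of $v$ there is $\hat\omega+O(\mu/T)$. This gives \eqref{e:link}.

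For $T\ge C$ the error in \eqref{e:link} is at most $\kappa/2$. Cut a minimizer at the last time when $u=2\pi$. The first part has $\hat\omega$-action at most $a_{\hat\omega}-\kappa/2$, so $u\ge\delta$ throughout by Lemma \ref{l:half}(i). Similarly $u\le4\pi-\delta$. Hence $V\asymp w^2$, where $w=u-2\pi$.

Put $E(s)=\int_s^{T-s}(\frac12w_t^2+V)\,dt$. Keeping $v$ fixed and replacing $u$ by two caps, we find
\[
E(s)\le C\big(w(s)^2+w(T-s)^2\big)\le-CE'(s)\qquad(s\le T/2-1).
\]
So $E$, and then $w$, decay exponentially in $s$. The velocity bounds follow from \eqref{e:V}, the equations of motion, and the fact that $v_t$ has mean $\hat\omega$.
\end{proof}

The barrier $S_\omega(t_0,v_0)$ of \cite{Sl} is the infimum defining $a_\omega$, restricted to curves with $q(t_0)=(\pi,v_0)$. We now compare the two notions of non-degeneracy. The degree argument is a version of the parity lemma in \cite[Appendix D]{Sl}.

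\begin{lemma}\label{l:compare}
If all connected components of the set $\mathcal Z\subset\R^{1+n}$ of global minima of $S_\omega$ are bounded, then (S1) holds.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of curves attaining $a_\omega$. As in the proof of Lemma \ref{l:lip}, nearly minimal curves have uniformly low crossing points with $u=\pi$. The uniform decay in Lemma \ref{l:half} then has three consequences. The set $\mathcal H$ is non-empty. The set $\mathcal Z$ is closed, and consists of the crossing points $(t,v(t))$ of curves in $\mathcal H$. The curves of $\mathcal H$ with a crossing point in a given compact set form a compact family.

Curves in $\mathcal H$ are solutions, and they satisfy $0<u<2\pi$. Indeed, otherwise a minimal curve would rest at $u=0$ or $u=2\pi$ on a half-line, contrary to uniqueness of solutions. Two curves in $\mathcal H$ with the same $q(0)$ coincide, because exchanging their halves gives a minimal, hence smooth, curve. Thus $q\mapsto q(0)$ is a bijection from $\mathcal H$ onto
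\[
\mathcal Y=\{y\in(0,2\pi)\times\R^n:B_\omega(y)=a_\omega\}.
\]
By Lemma \ref{l:half}, its inverse $y\mapsto(u_y,v_y)$ is continuous, with uniform convergence of $u_y$ and locally uniform convergence of $v_y$.

Fix $y_0\in\mathcal Y$. A compact component of a locally compact Hausdorff space has a compact open neighbourhood. So there is a bounded open set $\mathcal N\subset\R^{1+n}$ which contains all crossing points of $(u_{y_0},v_{y_0})$ and satisfies $\partial\mathcal N\cap\mathcal Z=\emptyset$. The Brouwer degree of $u_y-\pi$ at $0$, on the open set $\{t:(t,v_y(t))\in\mathcal N\}$, is defined and locally constant on $\mathcal Y$. It equals $1$ at $y_0$.

The set $\mathcal Y_0$ where this degree equals $1$ is open and closed in $\mathcal Y$. It is compact, since each of its curves has a crossing point in $\bar{\mathcal N}$. A small neighbourhood of $\mathcal Y_0$ is the required well.
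\end{proof}

\begin{lemma}\label{l:melnikov}
Let $\Sigma$ be as in Theorem \ref{t:2}. There are constants $\kappa,R,c_0$ and a connected finite union of open balls $\Sigma'\supset\Sigma$ such that, for small $\mu$, every $\omega\in\Sigma'$ has a well of type $(\kappa,R,c_0\mu)$.
\end{lemma}

\begin{proof}
The map $(t_0,v_0)\mapsto y=(u^\ve(-t_0),v_0-\omega t_0)$ is a homeomorphism from $\R^{1+n}$ onto $(0,2\pi)\times\R^n$. We claim that, as $\mu\to0$, locally uniformly in $(\omega,t_0,v_0)$,
\begin{equation}\label{e:mel}
B_\omega(y)=8\sqrt\ve+\mu M_\omega(t_0,v_0)+o(\mu).
\end{equation}
Write the $\omega$-action as $\mathcal A^0+\mu\mathcal A^1$. For $\mu=0$, the unique minimizer through $y$ is $q^0=(u^\ve(t-t_0),v_0+\omega(t-t_0))$. We have $\mathcal A^0(q^0)=8\sqrt\ve$ and $\mathcal A^1(q^0)=M_\omega(t_0,v_0)$, which gives the upper bound.

The numbers $B^\pm_\omega(y)$ and $a_\omega$ change by $O(\mu)$, so $y$ is uniformly low for small $\mu$. By Lemma \ref{l:half}, the minimizers $q^\mu$ through $y$ decay uniformly. Hence they converge to $q^0$, and $\mathcal A^1(q^\mu)\to\mathcal A^1(q^0)$. The same holds along convergent sequences of parameters. Since $\mathcal A^0(q^\mu)\ge8\sqrt\ve$, we obtain \eqref{e:mel}.

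A well of $M_\omega$ persists, with at least half its depth, for frequencies in a ball around $\omega$. Cover $\Sigma$ by finitely many such balls and apply \eqref{e:mel}.
\end{proof}

\section{Shadowing of trains of jumps}\label{s:trains}

A \emph{train} $J$ consists of the following data:
\begin{itemize}
\item a frequency $\omega$, a well $U$ as in (S1), and a minimum point $(u_*,v_*)$ of $B_\omega$ on $\bar U$;
\item an affine function $\ell:\R\to\R^n$ of slope $\omega$;
\item a set of $m\ge1$ times in $2\pi\Z$, called \emph{sites}.
\end{itemize}
The \emph{span} of $J$ is the distance from its first site to its last. Its \emph{offset} is the maximum of $\dist(\ell(t)-v_*,2\pi\Z^n)$ over its sites $t$. A \emph{single jump} is a train with one site and offset $0$. A train can be translated in time, together with $\ell$, by any multiple of $2\pi$.

A \emph{chain} is a sequence of at least three trains, in increasing order of time, which begins and ends with a single jump. We require that the frequencies of consecutive trains differ by at most $1/g$, where $g$ is the length of the \emph{gap} between them. Number all the sites as $t_0<t_1<\cdots$, and call the intervals $[t_k,t_{k+1}]$ \emph{links}. Trains other than the first and the last are \emph{inner}.

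Let $K=K(\kappa,R)\ge1$ be a large constant, and put
\begin{equation}\label{e:rhotau}
\rho=K^{-1}\min\{1,\Delta/\mu\},\qquad\tau=K(1+\mu/\Delta+|\log\Delta|).
\end{equation}
An inner train with $m$ sites and span $W$ is \emph{admissible} if for some type $(\kappa,R,\Delta)$, which may depend on the train, the following hold.
\begin{itemize}
\item[(T1)] Its well and the wells of its two neighbours are of this type.
\item[(T2)] Every link with an end in the train has length at least $\tau$, and both adjacent gaps have length at least $K/(m\Delta)$.
\item[(T3)] Its offset is at most $\rho$, and $mW\Delta\le\rho^2$.
\end{itemize}
For a single jump, (T2) and (T3) hold as soon as both gaps are at least $3K/\Delta$.

\begin{proposition}\label{p:shadow}
One can choose $K(\kappa,R)$ so that, for every chain whose inner trains are admissible, there is a solution with the following properties. On each link $[t_k,t_{k+1}]$ of length $T$, with an end in an inner train of frequency $\omega$,
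\begin{equation}\label{e:shadow}
\begin{gathered}
u(t_j)-2\pi j\in[\delta,2\pi-\delta]\quad(j=k,k+1),\qquad\int_{t_k}^{t_{k+1}}|v_t-\omega|^2dt\le C_0,\\
d(u)+|u_t|\le Ce^{-\lambda s},\qquad|v_t-\omega|\le C(\mu e^{-\lambda s}+1/T).
\end{gathered}
\end{equation}
Here $s$ is the distance from $t$ to the ends of the link. The constants $C,\lambda,\delta$ correspond to the type of that train, and $C_0$ depends only on $\ve$.
\end{proposition}

\begin{proof}
Add vectors of $2\pi\Z^n$ to the affine functions so that those of consecutive trains differ by at most $\pi\sqrt n+1$ on the gap between them. For each site $t_k$, choose $p_k\in2\pi\Z^n$ nearest to $\ell(t_k)-v_*$, using the data of its train. We impose the constraints
\[
q(t_k)=y_k+(2\pi k,p_k),\qquad y_k\in\bar U_k,
\]
where $U_k$ is the well of that train. Let $F$ be the sum, over all links, of the least action of $L$ between these points. It is continuous on the compact set $\prod\bar U_k$. Take a minimum point of $F$, and join its points by minimizers.

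We show that $y_k\in U_k$ at all sites of inner trains. The curve is then a local minimizer of the action, and hence a solution. Fix an inner train $J$, with data $\omega,U,\ell,m$ and span $W$, and put
\[
\beta=\Delta/20,\qquad b=B_\omega-\min_{\bar U}B_\omega.
\]

\emph{Step 1: the form of $F$.} Put $z_k=v(t_k)-\ell(t_k)$ at the sites of $J$ and at the two neighbouring sites. For every configuration satisfying the constraints, $|z_k|\le D:=R+\pi\sqrt n+2$.

Consider one of the $m+1$ links with an end in $J$, of length $T$. The mean slope $\hat\omega$ of $v$ on it is within $(2D+1)/T$ of the frequencies of the trains at both its ends. For large $K$, Lemma \ref{l:lip} shows that both end points are $\kappa/2$-low for $\hat\omega$, so Lemma \ref{l:link} applies. By Lemma \ref{l:lip} again, we may replace $\hat\omega$ in $B^\pm$ by the frequencies of these trains. By (T2), the total error on the link is at most
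\[
C(\mu/T+e^{-\lambda T})\le\beta
\]
if $K$ is large. The kinetic term on the link equals
\[
\frac{|z_{k+1}-z_k|^2}{2T}+\omega\cdot(v(t_{k+1})-v(t_k))-\tfrac12|\omega|^2T,
\]
and the last two terms telescope. So, as a function of the variables $y_k$, $k\in J$,
\begin{equation}\label{e:F}
F=\text{const}+Q+\sum_{k\in J}b(y_k)+\sum_ke_k,\qquad Q=\sum_k\frac{|z_{k+1}-z_k|^2}{2(t_{k+1}-t_k)}.
\end{equation}
The last two sums run over the $m+1$ links. Each $e_k$ depends only on $y_k,y_{k+1}$, and $|e_k|\le\beta$.

For large $K$, Lemma \ref{l:lip} and \eqref{e:rhotau} also give the following:
\begin{equation}\label{e:move}
y\in\bar U,\ b(y)\le6\beta,\ |\xi|\le3\rho\quad\Longrightarrow\quad y+(0,\xi)\in U,\ \ b(y+(0,\xi))\le b(y)+\beta.
\end{equation}
Indeed, the bound on $b$ holds along the whole segment from $y$ to $y+(0,\xi)$, so this segment cannot meet $\partial U$.

\emph{Step 2: moving the whole train.} Compare the minimum point with the configuration in which $y_k=(u_*,\ell(t_k)-p_k)$ for $k\in J$. By (T3) and \eqref{e:move}, these points lie in $U$ and have $b\le\beta$. They also have $z_k=0$, so only the two gaps contribute to $Q$. By (T2), this contribution is at most $D^2m\Delta/K\le m\beta$. Hence, at the minimum point,
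\begin{equation}\label{e:train}
Q+\sum_{k\in J}b(y_k)\le2m\beta+2(m+1)\beta\le6m\beta.
\end{equation}
So some $j\in J$ has $b(y_j)\le6\beta$. By the Cauchy--Schwarz inequality and (T3), for all $k\in J$,
\[
|z_k-z_j|^2\le2WQ\le12mW\beta\le\rho^2.
\]
The offset is at most $\rho$, so the $v$-coordinates of $y_k$ and $y_j$ differ by at most $3\rho$.

\emph{Step 3: moving one jump.} Fix $k\in J$, and replace the $u$-coordinate of $y_k$ by that of $y_j$. By \eqref{e:move}, the new point lies in $U$ and has $b\le7\beta$. This change does not affect $Q$, and it affects only two of the errors in \eqref{e:F}. Minimality gives
\[
b(y_k)\le7\beta+4\beta<\Delta.
\]
Therefore $y_k\notin\partial U$, as required.

The pointwise bounds in \eqref{e:shadow} follow from Lemmas \ref{l:half} and \ref{l:link}. For the integral bound, \eqref{e:train} gives $Q\le m\Delta$. This is at most $1$, by (T3) if $m\ge2$. By Step 1, the $\omega$-action of a link is then at most $Q+2\sup_{\omega'}a_{\omega'}+\beta\le2+16\sqrt{2\ve}$.
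\end{proof}

\vspace{2ex}
\centerline{III: PROOFS OF THE MAIN THEOREMS}

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}\label{s:proof12}

\begin{proof}[Proof of Theorem \ref{t:1}]
Fix $\omega_0\in\Omega$ with a well $U_0$ of type $(\kappa,R,\Delta)$. By Lemma \ref{l:lip} and a locally finite cover, we can assign a well to every $\omega\in\Omega$, with $U_0$ assigned to $\omega_0$, so that the wells over any compact set have a common type. We use only these wells.

Hence there is a continuous function $G:\Omega\to[1,\infty)$ such that a single jump of frequency $\omega$ is admissible whenever both adjacent gaps are at least $G(\omega)$. Its neighbours then have frequencies within $1/G(\omega)$ of $\omega$, so we can use a type that depends only on $\omega$.

Our words are chains, taken up to translation in time, which begin and end with a single jump of frequency $\omega_0$. Their inner trains are admissible, and their first and last gaps are at least $G(\omega_0)$. Words are concatenated by identifying the end jumps, and the identified jumps are admissible. Thus Proposition \ref{p:shadow} applies to every finite concatenation, to which we add an extra word at each end.

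Let $Z_w$ be the closure of the set of pieces of these solutions that correspond to the word $w$. All pieces satisfy \eqref{e:shadow}. So $Z_w$ is compact, and (M1) holds. We use two kinds of words.

\emph{Words producing entropy.} Choose $T_1\in2\pi\N$ with $Ce^{-\lambda T_1}\le\delta/2$, where the constants are those of \eqref{e:shadow} for the type $(\kappa,R,\Delta)$. Let $W,g\in2\pi\N$ with $g\ge T_1$. Suppose that $\cL$ is a family of at least two trains with frequency $\omega_0$ and well $U_0$, whose sets of sites are distinct subsets of $[0,W]\cap T_1\Z$. Suppose that each is admissible with this type when its neighbours have well $U_0$ and the adjacent gaps are at least $g$.

A word of $\cW_0$ consists of $l$ trains from $\cL$, the $j$-th translated by $j(W+g)$, placed between two single jumps at fixed, sufficiently distant times. There are $|\cL|^l$ such words, all of duration $l(W+g)/2\pi+O(1)$. Consider a time in one of the translates of $[0,W]\cap T_1\Z$. By \eqref{e:shadow},
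\begin{equation}\label{e:decode}
d(u)\ge\delta\ \text{ if it is a site},\qquad d(u)\le\delta/2\ \text{ otherwise}.
\end{equation}
This gives (M2). For large $l$, the bound \eqref{e:entropy} yields
\begin{equation}\label{e:h}
h_\nu(\sigma)\ge\frac{\log|\cL|}{W+g}.
\end{equation}
For the present theorem, let $\cL$ consist of the two single jumps at the times $0$ and $T_1$. We can take $W=T_1$ and $g\le C/\Delta$, so $h_\nu(\sigma)\ge c\Delta$.

\emph{Words producing the support.} These are omitted if $\cO$ is empty. Otherwise choose $\omega^i\in\Omega$, $i\in\N$, whose set of limit points in $\Omega$ is $\cO$, and such that $\sigma$ is minimal on each $\T_{\omega^i}$. Join $\omega_0$ to $\omega^i$ by a path in $\Omega$. If $\cO$ is compact, keep all the paths in one compact subset of $\Omega$.

The $i$-th word consists of single jumps whose frequencies follow the path to $\omega^i$ and return. Between consecutive frequencies $\omega,\omega'$, the gap is the least multiple of $2\pi$ that is at least $\max\{G(\omega),G(\omega')\}$. A sufficiently fine subdivision of the path makes this a chain.

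At the turning point we repeat the frequency $\omega^i$, with a \emph{long gap} of length $g_i\ge\max\{i,G(\omega^i)\}$. As $g_i\to\infty$, the middle of this gap converges to an orbit in $\T_{\omega^i}$, by \eqref{e:shadow}. We take $g_i$ so large that every piece of the word passes within $1/i$ of every point of $\T_{\omega^i}$.

Let $\nu$ be the measure given by Proposition \ref{p:measure}. Its support is closed and contains a piece of every word. So it contains $\T_\omega$ for each $\omega\in\cO$.

Conversely, suppose that $\supp\nu$ meets $\T_\omega$. For every small $\eta>0$, some orbit in $\mathcal R$ stays $\eta$-close to $\T_\omega$ on a time interval of length $1/\eta$. This interval contains at most two sites, because $u$ crosses an odd multiple of $\pi$ between the first and the last of any three consecutive sites. So one link covers at least a third of the interval. By the integral bound in \eqref{e:shadow}, the trains at its ends have frequencies within $\eta+\sqrt{3C_0\eta}$ of $\omega$.

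Letting $\eta\to0$, we obtain links whose lengths tend to infinity and whose frequencies tend to $\omega$. Thus $\omega\in\bar\Omega$, and $\omega\in\Omega$ if $\cO$ is compact. Suppose that $\omega\in\Omega$. Then $G$ is bounded near $\omega$, so these links are eventually long gaps, with indices $i\to\infty$. Hence $\omega$ is a limit point of $(\omega^i)$, that is, $\omega\in\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Use the set $\Sigma'$ and the wells of Lemma \ref{l:melnikov}, with $\Delta=c_0\mu$. The connected set $\Sigma'$ lies in one region of instability. In \eqref{e:rhotau}, $\rho$ is now a constant and $\tau\asymp|\log\mu|$. Increase $\tau$ to the next multiple of the constant $T_1$ from the preceding proof. Divide $\T^n$ into a fixed number $I$ of cubes of diameter at most $\rho$, and put
\[
m=\Big\lfloor\frac{\rho}{\sqrt{4I\tau\Delta}}\Big\rfloor,\qquad W=4Im\tau.
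\]
Let $g$ be the least multiple of $2\pi$ that is at least $K/(m\Delta)$. For small $\mu$,
\begin{equation}\label{e:sizes}
m\asymp(\mu\tau)^{-1/2},\qquad W\asymp g\asymp m\tau\asymp(\tau/\mu)^{1/2},\qquad g\ge\tau,\qquad mW\Delta\le\rho^2.
\end{equation}

Let $\omega\in\Sigma'$ be arbitrary. By the pigeonhole principle, there are at least $4m\tau/T_1$ times $t\in[0,W]\cap T_1\Z$ for which $\omega t$ lies in one and the same cube. Choose $\ell$ of slope $\omega$, with $\ell(t)=v_*$ at one of these times. Then any set of these times has offset at most $\rho$.

Select $m$ of them successively, at mutual distances at least $\tau$. Each choice excludes fewer than $2\tau/T_1$ times, so at least $2m\tau/T_1$ are available at every step. We obtain a family $\cL$ of trains with
\[
|\cL|\ge\frac{(2m\tau/T_1)^m}{m!}\ge(2\tau/T_1)^m.
\]
By \eqref{e:sizes}, they are admissible whenever the adjacent gaps are at least $g$ and the neighbours use wells from Lemma \ref{l:melnikov}.

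(i) Use this family, for some $\omega_0\in\Sigma$, in the proof of Theorem \ref{t:1}. By \eqref{e:h} and \eqref{e:sizes}, $h_\nu(\sigma)\ge c\log\tau/\tau\ge c'H(\mu)$.

(ii) Join $\omega^-$ to $\omega^+$ by a polygonal path of bounded length in $\Sigma'$, and subdivide it into $O(g)$ steps of size at most $1/g$. Take one train as above for each frequency of the subdivision, with gaps of length $g$. Add single jumps of frequencies $\omega^-$ and $\omega^+$ at the two ends, after gaps of length $\asymp1/\mu$.

Proposition \ref{p:shadow} gives a solution on an interval of length
\[
O\big(g(W+g)+1/\mu\big)=O(|\log\mu|/\mu).
\]
By \eqref{e:shadow}, $v_t$ is within $C\mu$ of $\omega^\mp$ at its initial and final points, respectively.

(iii) Let $Y$ be the closure of the union of the orbits realizing sequences of words from the set $\cW_0$ used in (i). By \eqref{e:shadow}, velocities on $Y$ are bounded independently of $\mu$. By \eqref{e:decode}, different sequences give $\delta/3$-separated orbit segments. Hence $h(Y,r)\ge cH(\mu)$ for $r\le\delta/3$.

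For the upper bound, let $\sigma_0$ be the map for $\mu=0$. By Gronwall's lemma, there is $c_1>0$ such that the orbits of a point under $\sigma$ and $\sigma_0$ stay within $\sqrt\mu\le r/10$ for $N=\lfloor c_1|\log\mu|\rfloor$ iterates.

On $\{|q_t|\le P\}$, the map $\sigma_0$ has an $(N,r/10)$-spanning set with at most $CN^{n+3}$ elements (compare \cite{Mar}). Indeed, the rotators need $O(N^n)$ elements. Away from the separatrix, orbits of the pendulum separate at most linearly in time. Near the separatrix, an orbit is determined to the required accuracy by its kind of motion and by its times of passage through $u=\pi$. These times form an arithmetic progression, and $O(N^3)$ choices fix them up to a small error.

So any compact invariant $Y\subset\{|q_t|\le P\}$ is covered by $CN^{n+3}$ sets whose first $N$ images under $\sigma$ have diameter less than $r$. Such covering numbers are submultiplicative in $N$. Therefore $h(Y,r)\le N^{-1}\log(CN^{n+3})\le C'H(\mu)$.
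\end{proof}

\section{Proofs of Theorems \ref{t:3} and \ref{t:4}}\label{s:proof34}

\begin{proof}[Proof of Theorem \ref{t:3}]
Let $f$ be a function of $k_1t+k_2v$. If $k_2=0$, then $v_t$ is a first integral. Otherwise $\frac12u_t^2+\frac12(v_t+k_1/k_2)^2-V$ is one. The support of an ergodic measure lies in a level set of the integral, and so it meets at most two tori.

Now let $f=\sum f_ke^{i(k_1t+k_2v)}$ have a spectrum that is not contained in a line through $0$. Its convex hull $\Pi$ is a symmetric polygon with $0$ in its interior. Computing the Fourier transform of $1-\cos u^\ve$, we get
\[
M_\omega=-\sum_kf_k\,\chi(k_1+k_2\omega)\,z_1^{k_1}z_2^{k_2},\qquad
\chi(x)=\frac{2\pi x}{\sinh(\pi x/(2\sqrt\ve))},
\]
where $z_1=e^{it}$ and $z_2=e^{iv}$. The meromorphic function $\chi$ has no zeros, and its poles are the non-zero points of $2i\sqrt\ve\,\Z$.

If $M_\omega$ has finitely many critical points on the real torus, its global minimum is isolated, and (S2) holds. We show that this is so for all but finitely many $\omega$, by checking the Newton non-degeneracy condition of \cite{Kou}.

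Suppose that there are infinitely many critical points. Then the Laurent polynomials $z_1\partial_1M_\omega$ and $z_2\partial_2M_\omega$ have a common irreducible factor $p$ that is not a monomial. On the curve $\{p=0\}$, the function $M_\omega$ has a constant value $a$ and zero differential. Hence $p^2$ divides $M_\omega-a$. Take initial forms with respect to an outer normal of an edge of the Newton polygon of $p$, which may be a segment. Since $0$ is interior to $\Pi$, the part of $M_\omega$ on the corresponding edge of $\Pi$ has a multiple factor. After division by a monomial, this part is a polynomial
\[
\alpha_0(\omega)+\alpha_1(\omega)x+\dots+\alpha_l(\omega)x^l
\]
in one variable, and its discriminant vanishes at $\omega$.

We claim that for no edge does the discriminant vanish identically. Distinct lattice points of an edge are not proportional. So one of its end points $k$ has $k_2\ne0$, and we may assume that it corresponds to $\alpha_l$. At $\omega_*=(-k_1+2i\sqrt\ve)/k_2$, the coefficient $\alpha_l$ has a pole. For every other lattice point $k'$ of the edge, $k_1'+k_2'\omega_*$ has non-zero real part. Thus the other coefficients are regular at $\omega_*$, and $\alpha_0(\omega_*)\ne0$. Substitute $x=\alpha_l^{-1/l}y$ and let $\omega\to\omega_*$. The polynomial converges to $y^l+\alpha_0(\omega_*)$, which has simple roots. This proves the claim.

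Each discriminant is a rational function of $\omega$ and $e^{\pi\omega/(2\sqrt\ve)}$, and is analytic on $\R$. Its real zeros are isolated. They are also bounded, since one term of the numerator dominates at each of $\pm\infty$. So they are finite in number, and $\Pi$ has only finitely many edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
Choose $c_0,c_1\in\mathcal C$ with disjoint Mather sets. By \eqref{e:meet}, $\cK(c_0)$ and $\cK(c_1)$ have disjoint open neighbourhoods $V_0,V_1$. Choose $b$ with $\cK_b(c_i)\subset V_i$, and put $j=2b+N(c_0,c_1)$.

A word is now a finite list of \emph{blocks} $(c,k)\in\mathcal C\times\N$, the first of which has class $c_0$. A piece of it consists of $c$-minimizing segments of the prescribed lengths $k$. Each is followed by a transition of length at most $N(c,c')$, where $c'$ is the class of the next block, or $c'=c_0$ after the last block. The sets $Z_w$ are compact, and (M1) holds by Lemma \ref{l:concat}.

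In case (i), put $\cO=\mathcal C$. In case (ii), we end every word with the \emph{marker} $(c'_1,2b'),\dots,(c_k',2b')$ provided by Lemma \ref{l:marker}. An orbit containing the marker lies in no set $\cK(c')$.

Apart from the marker, a word of $\cW_0$ has $l+1$ blocks, whose classes alternate between $c_0$ and $c_1$. Each of the first $l$ blocks has length $4j$ or $8j$, and the last has length $4j$. The points of a block of class $c_i$, except the first $b$ and the last $b$, lie in $V_i$. Between these central parts of consecutive blocks there are fewer than $j$ iterates.

Consider the maximal runs of iterates in $V_0$ or in $V_1$ that are longer than $j$. The first $l$ of them correspond to the first $l$ blocks. The length of each differs from that of its block by less than $2j$. Hence the itinerary determines the word, and (M2) holds. We have $|\cW_0|=2^l$ and $\bar r=O(l)$, so the bound \eqref{e:entropy} is positive for large $l$.

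Apart from the marker, the remaining words are $(c_0,1),(c,k),(c_0,1)$, where $k\in\N$ and $c$ runs over a countable dense subset of $\cO$. Let $\nu$ be given by Proposition \ref{p:measure}. For $c\in\cO$, take the midpoints of blocks in $\supp\nu$ whose classes tend to $c$ and whose lengths tend to infinity. They accumulate at a point of $\cK(c)$. So $\supp\nu\cap\cK(c)$ is a non-empty compact invariant set, and it carries a $c$-minimizing measure. This proves (i) and the first claim of (ii).

In case (ii), we have $\sup_{c\in\cO}N(c_0,c)<\infty$, since forcing times are subadditive. So the durations of all pieces are bounded once the blocks $(c,k)$ with $c\in\cO$ are disregarded. Let $z\in\supp\nu\cap\cK(c')$, and write $z=\lim z_i$ with $z_i\in\mathcal R$.

If a subsequence of the $z_i$ were within bounded time of a marker, the orbit of $z$ would contain the marker, which is impossible. Thus $z_i$ lies in a block of some class in $\cO$, at a distance from its ends that tends to infinity. Since $\cO$ is compact, $z\in\cK(c)$ for some $c\in\cO$. By \eqref{e:meet}, $\mathcal M(c')$ meets $\mathcal M(c)$, which completes the proof.
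\end{proof}

\end{document}
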